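\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mhh}{\mathfrak{m}^{AH}_H}
\newcommand{\mb}{\mathfrak{m}^{AH}_B}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Hyperbolic extensions in the area radius]{Asymptotically hyperbolic extensions\\ in the area radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera Pacheco, Cederbaum, and McCormick estimated the hyperbolic Bartnik mass of minimal and constant mean curvature (CMC) spheres by constructing extensions that are exactly AdS-Schwarzschild near infinity. We give a short proof of their theorems. When the area radius is used as a coordinate, the scalar curvature bound becomes a linear first order inequality, and the whole extension can be written in one formula. The required paths of metrics come from interpolating inverse metrics linearly. The argument needs no bending, no bridge construction, and no Ricci flow, and it works under weaker hypotheses.
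\end{abstract}

\maketitle

\section{Introduction}

In \cite{CCM}, Cabrera Pacheco, Cederbaum, and McCormick defined an asymptotically hyperbolic version $\mb$ of Bartnik's quasi-local mass \cite{B89} and bounded it from above. The mass is assigned to \emph{Bartnik data} $(\Sigma,g_o,H_o)$, which for us means a smooth metric $g_o$ on $\Sigma\cong\mathbb{S}^2$ and a constant $H_o\geq0$. An upper bound is proved by realising the data as the boundary of a suitable manifold of known mass with scalar curvature $R\geq-6$.

The method of \cite{CCM} is that of Mantoulidis and Schoen \cite{MS}, as adapted to CMC data in \cite{MX,CCMM}. One builds a collar along which $g_o$ becomes round, bends an exterior model to gain scalar curvature, and joins the two by a mollified bridge. The same scheme underlies the refined estimates of Miao, Wang, and Xie \cite{MWX} and the recent constructions of Chau and Han \cite{CH} and of McCormick and Wolff \cite{MW}.

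We give a direct proof of the two main theorems of \cite{CCM}, in the following form. Here $K(g)$ is the Gaussian curvature of $g$, $\lambda_1(g)$ is the first eigenvalue of $-\Delta_g+K(g)$, and $\mhh$ is the hyperbolic Hawking mass. The underlying existence statements are Theorems \ref{thm-min} and \ref{thm-cmc}.

\begin{thm}\label{main1}
Bartnik data $(\Sigma,g_o,H_o=0)$ with $\lambda_1(g_o)>-3$ satisfy
\[
\mb(\Sigma,g_o,0)\leq\sqrt{\frac{|\Sigma|_{g_o}}{16\pi}}\left(1+\frac{|\Sigma|_{g_o}}{4\pi}\right).
\]
\end{thm}

\begin{remark}
Since $\lambda_1(g_o)\geq\min K(g_o)$, this covers both cases of \cite[Theorem 1.1]{CCM}, namely $K(g_o)>-3$ and $\lambda_1(g_o)>0$. It is observed in \cite[Section 4]{CCM} that $\lambda_1(g_o)>-3$ would suffice, given a path to a round metric that preserves this condition. Paths preserving a negative lower bound for $\lambda_1$ were later obtained from the Ricci flow by Cheng, Lee, and Tam \cite{CLT}. Ours is elementary.
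\end{remark}

\begin{thm}\label{main2}
Bartnik data $(\Sigma,g_o,H_o)$ with $K(g_o)>-3$ and $H_o>0$ satisfy
\[
\mb(\Sigma,g_o,H_o)\leq\mhh(\Sigma,g_o,H_o)+\Err(H_o\sqrt\alpha),
\]
where $\alpha$ and $\Err$ are determined by a path from $g_o$ to a round metric through \eqref{eq-ab} and \eqref{eq-err}, and $\Err(y)\to0$ as $y\to0$. If $g_o$ tends to a round metric in $C^2$ and $H_o$ stays bounded, the path can be chosen so that $\alpha$ and the error term tend to zero.
\end{thm}

The lower bound on the Hawking mass assumed in \cite{CCM} is not needed, and our error term is no larger than either of the two found there (Corollary \ref{coro-compare}).

Two observations shorten the proof. First, in the area radius $r$, the condition $R\geq-6$ is a linear first order inequality for a single function $F(r)$. Once the cross-sections are round it reads $F'\leq1+3r^2$, and AdS-Schwarzschild is $F=r+r^3-2m$. A smoothed maximum of two solutions is again a solution, and this replaces all of \cite[Section 3]{CCM}. On the collar we can take $F$ affine, which removes the two families of CMC collars and the limits of parameters in \cite[Section 5]{CCM}. Second, within a conformal class, $K$ and $\lambda_1$ are concave functions of the \emph{inverse} metric. A straight line therefore replaces the convergence theorem for the Ricci flow on $\mathbb{S}^2$. The only analytic facts we use are the Uniformisation Theorem, the standard theory of Poisson's equation on $\mathbb{S}^2$, and the positivity of first eigenfunctions.

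Several ingredients are borrowed. Paths with fixed area form, and a lapse built from eigenfunctions, are ideas of \cite{MS}, and our minimal collar is a variant of theirs. The constants $\alpha,\beta$ come from \cite{MX}. A constant $F$ corresponds to the limit of very negative mass parameter that is taken in \cite{MX,CCM,MWX}. The form of our metrics goes back to Bartnik's quasi-spherical construction \cite{B93}. It was combined with a freely reparametrised path by Miao and Piubello \cite{MP}, who find the lapse from a parabolic equation. The description of rotationally symmetric metrics by a monotone mass function is classical; see for instance \cite{LS}.

Section \ref{S2} fixes notation and computes the curvature of our metrics. Section \ref{S3} turns a collar into an extension. Minimal data are treated in Section \ref{S4} and CMC data in Section \ref{S5}.

\section{Definitions and basic formulas}\label{S2}

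Given Bartnik data, set
\[
r_o:=\sqrt{\frac{|\Sigma|_{g_o}}{4\pi}},\qquad c:=\frac{H_o^2r_o^3}{4},\qquad P(r):=r+r^3.
\]
The hyperbolic Hawking mass of the data is
\[
\mhh(\Sigma,g_o,H_o):=\frac{r_o}{2}\left(1-\frac1{16\pi}\int_\Sigma(H_o^2-4)\,d\sigma_{g_o}\right)=\frac{P(r_o)-c}{2}.
\]

\subsection{Hyperbolic Bartnik mass}\label{SS-mass}
Let $g_*$ denote a round metric of area $4\pi$. For every $m\in\mathbb R$, the spatial AdS-Schwarzschild metric
\begin{equation}\label{eq-ads}
\frac{r}{P(r)-2m}\,dr^2+r^2g_*
\end{equation}
is defined for large $r$ and is asymptotically hyperbolic of mass $m$ in the sense of \cite{ChH,W}. No other ends will occur.

Following \cite{CCM}, an \emph{admissible extension} is a smooth asymptotically hyperbolic $3$-manifold with $R\geq-6$ whose boundary is isometric to $(\Sigma,g_o)$, has mean curvature $H_o$, and is enclosed by no minimal surface other than possibly itself. Mean curvatures refer to the normal pointing towards infinity. The infimum of the masses of admissible extensions is $\mb(\Sigma,g_o,H_o)$.

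By a \emph{standard extension of mass $m$} we mean a smooth metric on $[0,\infty)\times\Sigma$ with $R\geq-6$ such that
\begin{enumerate}[(i)]
\item the boundary is isometric to $(\Sigma,g_o)$ and has mean curvature $H_o$,
\item outside a compact set the metric is isometric to an end of \eqref{eq-ads}, and
\item the spheres $\{s\}\times\Sigma$, $s>0$, have positive mean curvature, and for large $s$ they are coordinate spheres of \eqref{eq-ads}.
\end{enumerate}
A closed minimal surface other than the boundary would touch one of the spheres in (iii) from inside, at a maximum of $s$, and would have positive mean curvature there. Hence a standard extension is admissible, and its existence implies $\mb(\Sigma,g_o,H_o)\leq m$.

\subsection{Paths of metrics}
A \emph{rounding path} for $g_o$ is a smooth family of metrics $\{g(t)\}_{t\in[0,1]}$ with $g(0)=g_o$, $g(1)$ round, and $\tr_{g(t)}g'(t)=0$. The last condition says that the area form is constant. In particular, $r_o^{-2}g(1)$ is round of area $4\pi$. As in \cite{MX}, put
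\begin{equation}\label{eq-ab}
\alpha:=\frac14\max_{[0,1]\times\Sigma}|g'(t)|^2_{g(t)},\qquad
\beta:=\min_{[0,1]\times\Sigma}r_o^2K(g(t)).
\end{equation}
The next lemma is Moser's argument \cite{Mo}, used for the same purpose in \cite{MS}.

\begin{lemma}\label{lem-moser}
Let $\{\tilde g(t)\}_{t\in[0,1]}$ be a smooth path of constant total area from $g_o$ to a round metric. Then there are diffeomorphisms $\phi_t$ such that $g(t)=\phi_t^*\tilde g(t)$ is a rounding path for $g_o$.
\end{lemma}

\begin{proof}
Let $\nabla,\Delta,d\sigma$ refer to a fixed round metric, and let $\rho_t\,d\sigma$ be the area form of $\tilde g(t)$. Since $\int\partial_t\rho_t\,d\sigma=0$, the equation $\Delta f_t=-\partial_t\rho_t$ has a unique solution of mean zero, and it is smooth on $[0,1]\times\Sigma$. Let $\phi_t$ be the flow of $X_t:=\rho_t^{-1}\nabla f_t$ with $\phi_0=\mathrm{id}$. Then
\[
\partial_t\,\phi_t^*(\rho_t\,d\sigma)=\phi_t^*\big((\partial_t\rho_t+\operatorname{div}(\rho_tX_t))\,d\sigma\big)=0.\qedhere
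\]
\end{proof}

\subsection{Collars in the area radius}\label{SS-collar}
Fix the following:
\begin{itemize}
\item a rounding path $\{g(t)\}$ and a radius $r_1>r_o$;
\item a smooth $\tau\colon[r_o,\infty)\to[0,1]$ with $\tau(r_o)=0$ and $\tau=1$ on $[r_1,\infty)$;
\item a smooth family $\{u_t\}_{t\in[0,1]}$ of positive functions on $\Sigma$ with $u_1=1$.
\end{itemize}
We write $g$, $g'$, $u$ for the values of $g(t)$, $g'(t)$, $u_t$ at $t=\tau(r)$. Every smooth $F>0$ on $(r_o,\infty)$ defines a metric
\begin{equation}\label{eq-gamma}
\gamma_F:=\frac{r\,u^2}{F(r)}\,dr^2+\frac{r^2}{r_o^2}\,g\qquad\text{on }(r_o,\infty)\times\Sigma.
\end{equation}

\begin{lemma}\label{lem-R}
The sphere $\Sigma_r=\{r\}\times\Sigma$ has mean curvature $H=2u^{-1}\sqrt{F/r^3}$, and
\begin{equation}\label{eq-R}
\begin{split}
\frac{r^2}{2}\big(R(\gamma_F)+6\big)&=r_o^2\left(K(g)-\frac{\Delta_gu}{u}\right)+3r^2\\
&\quad-\partial_r\!\left(\frac F{u^2}\right)-\frac{rF}{8u^2}\,(\tau')^2|g'|_g^2.
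\end{split}
\end{equation}
For $r\geq r_1$ the right-hand side equals $P'-F'$.
\end{lemma}

\begin{proof}
Put $N=u\sqrt{r/F}$ and $W=N^{-2}$. The second fundamental form of $\Sigma_r$ is $A=\frac1{2N}\partial_r(r^2r_o^{-2}g)$. As $g'$ is trace-free,
\[
H=\frac{2}{rN},\qquad |A|^2=W\left(\frac2{r^2}+\frac14(\tau')^2|g'|_g^2\right).
\]
The Gauss equation and the variation formula for $H$ give
\[
R(\gamma_F)=2K_{\Sigma_r}-\frac{2\Delta_{\Sigma_r}N}{N}-\frac{2\,\partial_rH}{N}-H^2-|A|^2.
\]
The first two terms add up to $2r_o^2r^{-2}(K(g)-u^{-1}\Delta_gu)$. Since $2N^{-1}\partial_rH=2r^{-1}\partial_rW-4r^{-2}W$, the other three add up to $-2r^{-2}\partial_r(rW)-\frac14W(\tau')^2|g'|_g^2$. Substituting $rW=F/u^2$ gives \eqref{eq-R}. For $r\geq r_1$ we have $u=1$, $\tau'=0$, and $r_o^2K(g)=1$.
\end{proof}

\section{Gluing via a smoothed maximum}\label{S3}

Our collars are the metrics $\gamma_\ell$ on $(r_o,r_1]\times\Sigma$, for an affine function $\ell$. To continue one to infinity, we replace $\ell$ by a smoothing of $\max\{\ell,P-2m\}$.

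\begin{prop}\label{prop-glue}
In the setting of Section \ref{SS-collar}, suppose that either
\begin{enumerate}[(a)]
\item $H_o=0$ and $\ell(r)=\veps(r-r_o)$ with $0<\veps\leq1$, or
\item $H_o>0$, $\ell\equiv c$, and $u\equiv1$.
\end{enumerate}
If $R(\gamma_\ell)\geq-6$ on $(r_o,r_1]\times\Sigma$, then $(\Sigma,g_o,H_o)$ has a standard extension of mass $m$ whenever $2m>P(r_1)-c$.
\end{prop}

\begin{proof}
The function $D:=P-2m-\ell$ has $D'>0$ and tends to infinity. Also $\delta:=-D(r_1)>0$, because $\ell\geq c$. Let $\Psi$ be the convolution of $x\mapsto\max\{x,0\}$ with an even non-negative mollifier supported in $[-\delta,\delta]$. Then $\Psi\geq0$, $\Psi'\leq1$, and $\Psi(x)=\max\{x,0\}$ for $|x|\geq\delta$. Define
\[
F:=\ell+\Psi(D),
\]
which is positive on $(r_o,\infty)$.

For $r\leq r_1$ we have $D\leq-\delta$ and so $F=\ell$. For $r\geq r_1$,
\[
P'-F'=\big(1-\Psi'(D)\big)D'\geq0.
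\]
By Lemma \ref{lem-R}, $R(\gamma_F)\geq-6$ everywhere, and each $\Sigma_r$ with $r>r_o$ has positive mean curvature. Once $D\geq\delta$ we have $F=P-2m$, so that $\gamma_F$ is the metric \eqref{eq-ads}.

It remains to add the boundary $r=r_o$, where the induced metric is $g_o$. In case (b), $\gamma_F$ is smooth up to $r=r_o$, and there $H=2\sqrt{c/r_o^3}=H_o$. In case (a), use the coordinate $s\geq0$ given by $r=r_o+s^2$. Near $s=0$,
\[
\gamma_F=\frac{4ru^2}{\veps}\,ds^2+\frac{r^2}{r_o^2}\,g,
\]
which is a smooth metric up to $s=0$. By continuity, $H=0$ and $R\geq-6$ there.
\end{proof}

\section{Extensions of minimal data}\label{S4}

We first construct a path that serves both this section and the next.

\begin{lemma}\label{lem-path}
Every metric $g_o$ on $\Sigma$ has a rounding path along which
\[
K(g(t))\geq\min\{0,\min_\Sigma K(g_o)\}\quad\text{and}\quad\lambda_1(g(t))\geq\min\{0,\lambda_1(g_o)\}.
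\]
\end{lemma}

\begin{proof}
The statement is scale invariant, so assume $r_o=1$. By the Uniformisation Theorem, $g_o=p^{-1}g_*$ for a round metric $g_*$ of area $4\pi$ and a smooth $p>0$. Let $\nabla,\Delta,d\sigma$ refer to $g_*$. For every smooth $q>0$,
\begin{align*}
K(q^{-1}g_*)&=q\left(1+\tfrac12\Delta\log q\right)=q+\frac12\Delta q-\frac{|\nabla q|^2}{2q},\\
\lambda_1(q^{-1}g_*)&=\inf_{\int\psi^2d\sigma=1}\int_\Sigma\left(q\,|\nabla\psi|^2+q\,\psi^2-\frac{|\nabla q|^2}{4q}\,\psi^2\right)d\sigma.
\end{align*}
To obtain the second formula, write the test function in the Rayleigh quotient as $\sqrt q\,\psi$. The denominator becomes $\int\psi^2d\sigma$ and the numerator becomes $\int\big(|\nabla(\sqrt q\,\psi)|^2+K(q^{-1}g_*)\psi^2\big)d\sigma$. In the latter, the terms $\psi\langle\nabla q,\nabla\psi\rangle$ and $\frac12\psi^2\Delta q$ cancel on integrating by parts.

The function $(q,v)\mapsto|v|^2/q$ is convex on $(0,\infty)\times\mathbb R^2$, and an infimum of concave functions is concave. Hence both expressions above are concave in $q$. Both equal $1$ at $q=1$, so the metrics
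\[
\hat g(t):=\big((1-t)p+t\big)^{-1}g_*
\]
satisfy
\[
K(\hat g(t))\geq(1-t)K(g_o)+t,\qquad\lambda_1(\hat g(t))\geq(1-t)\lambda_1(g_o)+t.
\]
In particular they obey the asserted bounds.

By convexity of $q\mapsto1/q$, the area of $\hat g(t)$ is at most $4\pi$, with equality at $t=0,1$. Rescaling to area $4\pi$ therefore divides $K$ and $\lambda_1$ by a number $\geq1$, which preserves non-positive lower bounds. Now apply Lemma \ref{lem-moser}.
\end{proof}

\begin{thm}\label{thm-min}
Let $(\Sigma,g_o,H_o=0)$ be Bartnik data with $\lambda_1(g_o)>-3$. Then there is a standard extension of every mass $m>\mhh(\Sigma,g_o,0)=\frac12P(r_o)$.
\end{thm}

\begin{proof}
Along the path of Lemma \ref{lem-path}, the operators $L_t:=-\Delta_{g(t)}+K(g(t))+3$ have positive first eigenvalue. For $s\in[0,1]$, let $v_s>0$ be a first eigenfunction of $L_s$, with $v_1=1$. Then $L_tv_s>0$ for all $t$ in a relatively open interval $I_s\ni s$, and we may assume $1\notin I_s$ for $s<1$. Take a smooth partition of unity $\{\chi_j\}$ on $[0,1]$ subordinate to a finite subcover $\{I_{s_j}\}$. The positive functions $u_t:=\sum_j\chi_j(t)v_{s_j}$ satisfy $L_tu_t>0$ and $u_1=1$.

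Choose $r_1>r_o$ with $P(r_1)<2m$, and any $\tau$ as in Section \ref{SS-collar}. The last two terms of \eqref{eq-R} are linear in $F$. So for $\ell=\veps(r-r_o)$,
\[
\frac{r^2}{2}\big(R(\gamma_\ell)+6\big)\geq r_o^2\min_{[0,1]\times\Sigma}\frac{L_tu_t}{u_t}-C\veps\qquad\text{on }(r_o,r_1]\times\Sigma,
\]
where $C$ is finite by compactness of $[r_o,r_1]\times\Sigma$ and does not depend on $\veps$. For small $\veps$ the right-hand side is positive, and Proposition \ref{prop-glue}(a) applies.
\end{proof}

Letting $m$ decrease to $\frac12P(r_o)=\frac{r_o}2(1+r_o^2)$ proves Theorem \ref{main1}.

\section{Extensions of CMC data with $K(g_o)>-3$}\label{S5}

\subsection{The collar}
Let $H_o>0$, and fix any rounding path with $K(g(t))>-3$. Lemma \ref{lem-path} provides one when $K(g_o)>-3$. Then $\beta+3r_o^2>0$, so
\[
\omega(r):=\sqrt{\frac{8(\beta+3r^2)}{r_o^3\,r}}
\]
is smooth and positive on $[r_o,\infty)$, with infinite integral. For $y\geq0$, define $r_*(y)\geq r_o$ and $\Err(y)$ by
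\begin{equation}\label{eq-err}
\int_{r_o}^{r_*(y)}\omega(r)\,dr=y,\qquad\Err(y):=\frac{P(r_*(y))-P(r_o)}{2}.
\end{equation}

\begin{thm}\label{thm-cmc}
Let $(\Sigma,g_o,H_o)$ be Bartnik data with $H_o>0$, and let $\alpha,\beta$ belong to a rounding path with $K(g(t))>-3$. Then there is a standard extension of every mass
\[
m>m_*:=\mhh(\Sigma,g_o,H_o)+\Err(H_o\sqrt\alpha).
\]
\end{thm}

\begin{proof}
Put $y=H_o\sqrt\alpha$. Since $2m_*=P(r_*(y))-c$, we can choose $r_1>r_*(y)$ with $2m>P(r_1)-c$. As $\int_{r_o}^{r_1}\omega>y$, there is a smooth function $0\leq\chi\leq1$ with compact support in $(r_o,r_1)$ such that $J:=\int\chi\omega>y$. Set
\[
\tau(r):=\frac1J\int_{r_o}^r\chi\omega.
\]
This function is as in Section \ref{SS-collar}, and $0\leq y\tau'\leq\omega$. With $u\equiv1$ and $\ell\equiv c$, formula \eqref{eq-R} gives
\[
\frac{r^2}{2}\big(R(\gamma_\ell)+6\big)\geq\beta+3r^2-\frac{c\,\alpha}{2}\,r(\tau')^2=\frac{r_o^3\,r}{8}\big(\omega^2-(y\tau')^2\big)\geq0.
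\]
Proposition \ref{prop-glue}(b) completes the proof.
\end{proof}

\subsection{The error term}
Let $\kappa:=3+\min\{\beta,0\}/r_o^2>0$. For $r\geq r_o$ we have $\beta+3r^2\geq\kappa r^2$, and hence $\omega\geq\sqrt{8\kappa}/r_o$. Therefore
\begin{equation}\label{eq-rstar}
r_o\leq r_*(y)\leq r_o\left(1+\frac{y}{\sqrt{8\kappa}}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
The mass bound follows from Lemma \ref{lem-path} and Theorem \ref{thm-cmc}, and \eqref{eq-rstar} shows that $\Err(y)\to0$ as $y\to0$.

Suppose that $g_o$ tends in $C^2$ to a round metric $\bar g$. Let $\tilde g(t)$ be $(1-t)g_o+t\bar g$, rescaled to area $|\Sigma|_{g_o}$, and apply Lemma \ref{lem-moser} with background metric $\bar g$. Uniformly in $t$, we have $\tilde g\to\bar g$, $\tilde g'\to0$, $\rho_t\to1$, and $\partial_t\rho_t\to0$ in $C^2$. The Schauder estimate for $\Delta f_t=-\partial_t\rho_t$ then gives $X_t\to0$ in $C^1$. Since $g'=\phi_t^*(\tilde g'+\mathcal L_{X_t}\tilde g)$,
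\[
\alpha=\frac14\max|\tilde g'+\mathcal L_{X_t}\tilde g|^2_{\tilde g}\to0,\qquad\beta=\min r_o^2K(\tilde g)\to1.
\]
So eventually this path has positive curvature and $\kappa=3$. By \eqref{eq-rstar}, $\Err(H_o\sqrt\alpha)\to0$.
\end{proof}

Finally, we recover the explicit estimates of \cite[Theorems 5.2 and 5.4]{CCM}. Their common hypothesis $H_o^2r_o^2/4<1+3r_o^2$ can be dropped.

\begin{coro}\label{coro-compare}
In the setting of Theorem \ref{thm-cmc}, there is a standard extension of every mass greater than
\[
m(z):=z\,\mhh(\Sigma,g_o,H_o)+(z-1)\frac{H_o^2r_o^3}{8}+z(z^2-1)\frac{r_o^3}{2},
\]
and hence $\mb(\Sigma,g_o,H_o)\leq m(z)$, for each of the following values of $z$:
\begin{enumerate}[(a)]
\item $z=1+\xi$, provided that $\alpha H_o^2r_o^2/4<\beta+3r_o^2$, where
\[
\xi:=\frac{H_or_o}{2}\left(\frac{\alpha}{\beta+3r_o^2-\alpha H_o^2r_o^2/4}\right)^{1/2};
\]
\item $z=\zeta$, where
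\[
\zeta:=\begin{cases}\exp\big(\frac{H_o}{2}\sqrt{\alpha/6}\big)&\text{if }\beta>0,\\[1ex]
\exp\big(\frac{H_o}{2}\sqrt{\alpha/(3+\beta/r_o^2)}\big)&\text{if }\beta\leq0.\end{cases}
\]
\end{enumerate}
\end{coro}

\begin{proof}
Expanding gives $2m(z)=P(zr_o)-c$. It is thus enough to show that $x:=r_*(H_o\sqrt\alpha)/r_o$ satisfies $x\leq z$.

In case (a), put $\eta:=\frac{H_or_o}{2}\sqrt{\alpha/(\beta+3r_o^2)}$, so that $\eta<1$ and $\eta\leq\xi$. Using $\beta+3r^2\geq\beta+3r_o^2$ in \eqref{eq-err} and integrating gives $\sqrt x\leq1+\eta/\sqrt8$. Hence
\[
x\leq1+\frac{\eta}{\sqrt2}+\frac{\eta^2}{8}\leq1+\eta\leq1+\xi.
\]
In case (b), \eqref{eq-rstar} gives $x\leq1+\frac{H_o}{2}\sqrt{\alpha/(2\kappa)}\leq1+\log\zeta\leq\zeta$.
\end{proof}

\end{document}
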